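\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rea}{\mathrm{Re}\,}
\newcommand{\Ima}{\mathrm{Im}\,}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\kr}{k_\mathrm{r}}
\newcommand{\er}{\eta_\mathrm{r}}
\newcommand{\kuv}{k_\mathrm{UV}}
\newcommand{\OGW}{\Omega_\mathrm{GW}}

\begin{document}

\title{Gravitational waves from black hole reheating with an arbitrary mass function:\\ no-scale Supergravity and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this Letter, we derive the short-wavelength sound left by an evaporating gas of primordial black holes (PBHs) with an arbitrary mass function. This sound sources two of the three gravitational wave (GW) peaks predicted in no-scale Supergravity. Recent studies found that a finite width in mass suppresses it by a universal factor $k^{-4/3}$, so that PBH Poisson fluctuations give $\OGW\propto k^{-1/3}$. We show that their single-fluid description misses the leading term, namely the incoherent sum of the final bursts of the individual PBHs. For every continuous mass function this term gives $\OGW\propto k^{11/3}$. We obtain its amplitude, together with a lower bound independent of the shape of the mass function. For adiabatic perturbations, we find that the exponent $4/3$ requires a sharp upper cut-off in mass, while smooth mass functions give $k^{-7}$. We also show that PBHs with the standard critical-collapse mass function evaporate exactly like a mixture of particles with constant decay rates. In the no-scale scenario, the resonant $\mathrm{nHz}$ peak is therefore absent and the $\mathrm{Hz}$ peak is reduced to the incoherent floor.
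\end{abstract}

\maketitle

{\bf Introduction} -- Primordial black holes (PBHs) lighter than $10^9\,\mathrm{g}$ can drive an early matter-dominated (eMD) era and then reheat the Universe. If reheating is sudden, their density perturbations turn into strong sound waves, which resonantly induce gravitational waves (GWs)~\cite{sudden,IKMTY}. The perturbations can be inflationary, or they can be the Poisson fluctuations of the PBH gas~\cite{PVL,DLS}. Basilakos \textit{et al.}~\cite{source} realised this scenario in no-scale Supergravity. Treating the PBHs as monochromatic and reheating as instantaneous, they obtained GW peaks at $\mathrm{nHz}$, $\mathrm{Hz}$ and $\mathrm{kHz}$, the first matching the NANOGrav signal~\cite{NG}.

The resonance is known to be sensitive to the PBH mass function. Inomata \textit{et al.}~\cite{IKMTY} found that the sound amplitude carries a suppression factor $\mathcal S\propto k^{-1/3}$ for equal masses, and fitted its further decrease for narrow log-normal distributions. Gouttenoire, Leister and Schwaller~\cite{GLS} pointed out that critical collapse makes a sizeable width unavoidable. With a sharp upper cut-off in mass, intended to give an upper limit on the signal, they found $\mathcal S\propto k^{-4/3}$. He \textit{et al.}~\cite{He} argued that this law holds for any finite width, by assigning an effective maximum mass to the distribution, and concluded that the Poisson signal falls universally as $k^{-1/3}$. See~\cite{multi} for an application to multimodal populations.

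In Refs.~\cite{GLS,He,multi}, PBHs of all masses share one density contrast, and the scaling of $\mathcal S$ is read off from the PBH density at a decoupling time. In the present study, we solve the perturbation equations at large $k$ without either simplification. We find that adiabatic and Poisson perturbations behave differently. The former are suppressed by destructive interference, at a rate fixed by the smoothness of the mass function [Eqs.~(\ref{edge}) and (\ref{seven})]. The latter contain a part that cannot interfere, which restores the slope $k^{11/3}$ at a lower amplitude [Eqs.~(\ref{main}) and (\ref{floor})].

As in the works above, we treat the radiation as a perfect fluid and the scalar perturbations linearly. Our spectra are the leading asymptotics for modes deep inside the horizon at reheating. We set the reduced Planck mass to one.

{\bf No-scale Supergravity} -- The model of~\cite{source} combines a Wess-Zumino superpotential with the deformed no-scale K\"ahler potential of~\cite{NSS}. The deformation produces an inflection point in the inflaton potential, and hence a peak in the spectrum of the curvature perturbation $\mathcal R$. For the fiducial parameters of~\cite{source}, PBHs form with typical mass $7\times10^8\,\mathrm g$, energy fraction $\beta=10^{-9}$ and threshold $\delta_\mathrm c\simeq0.505$. We take these values as input for our numerical estimates. The derivations do not depend on the inflationary model.

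{\bf Primordial black hole formation} -- An overdensity $\delta$ collapses to a PBH of mass $M\propto(\delta-\delta_\mathrm c)^\gamma$, with $\gamma\simeq0.36$~\cite{NJ}. Hawking evaporation then gives
\begin{equation}
M_\tau(t)=[\kappa(\tau-t)]^{1/3}\,\theta(\tau-t),
\end{equation}
where $\kappa$ is a constant and $\tau=M^3/\kappa$ is the lifetime. We label PBHs by $\tau$. We write $\dd n(\tau)$ for their initial comoving number density, $n$ for its integral and $\langle\cdots\rangle=n^{-1}\int\dd n\cdots$.

Since the threshold lies $\nu_\mathrm c\simeq6$ standard deviations above the mean, the distribution of $\delta-\delta_\mathrm c$ is exponential up to corrections of order $\nu_\mathrm c^{-2}$. This gives the standard critical-collapse mass function~\cite{NJ,Yokoyama}, which in terms of lifetimes reads as
\begin{equation}\label{weibull}
\int_{\tau>t}\dd n=n\,e^{-(t/\tau_*)^\alpha},\qquad\alpha=\frac1{3\gamma}\simeq0.93,
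\end{equation}
with $\tau_*$ a constant.

{\bf The primordial black hole gas} -- Let $m=a^3\rho_\mathrm{PBH}=\int\dd n\,M_\tau$, $R=a^4\rho_\mathrm r$ and $E=am+R$. Primes and dots denote derivatives with respect to conformal time $\eta$ and cosmic time $t$, and $\mathcal H=a'/a=aH$. The background equations are
\begin{equation}
3a'^2=E,\qquad R'=-am',\qquad E'=a'm\ge0 .
\end{equation}
We assume throughout that $m$ and its derivatives decrease faster than any power at late times. Denoting initial and final values by $0$ and $\infty$, one has
\begin{equation}\label{Ebound}
R\le E\le\min(R_\infty,\,R_0+am_0).
\end{equation}
A long eMD era corresponds to $R_0\ll R_\infty$. We define the reheating scales through the instantaneous transition with the same $m_0$ and $R_\infty$, namely
\begin{equation}\label{kr}
a_\mathrm r=\frac{R_\infty}{m_0},\qquad \kr=a_\mathrm rH_\mathrm r=\frac2\er=\frac{m_0}{\sqrt{3R_\infty}} .
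\end{equation}

Let us now examine how sudden reheating is for \Eq{weibull}. For $0<\alpha\le1$, the function $e^{-(t/\tau_*)^\alpha}$ equals $\int\dd P(\Lambda)e^{-\Lambda t}$ for a probability measure $P$ on $\Lambda>0$~\cite{Pollard}. Hence $\dd n/\dd\tau=n\int\dd P\,\Lambda e^{-\Lambda\tau}$, and integrating $M_\tau(t)$ over $\tau$ gives
\begin{equation}\label{mixture}
m(t)=n\,\Gamma(\tfrac43)\int\dd P(\Lambda)\left(\frac\kappa\Lambda\right)^{1/3}e^{-\Lambda t}.
\end{equation}
Thus, for $\gamma\ge1/3$, the PBH gas loses mass exactly like a mixture of unstable particles with constant decay rates. Its effective rate $-\dot m/m$ never increases, since the time derivative of that rate is minus the variance of $\Lambda$ in the mixture. The initial rate is
\begin{equation}
\Lambda_0=\frac{\langle\tau^{-2/3}\rangle}{3\langle\tau^{1/3}\rangle}=\frac{\Gamma(1-2\gamma)}{3\tau_*\Gamma(1+\gamma)}\simeq\frac{1.2}{\tau_*}.
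\end{equation}
In this sense the transition is at least as gradual as perturbative reheating, which gives no resonant enhancement~\cite{gradual}. A resemblance between the two GW spectra was noted in~\cite{GLS}. Equation~(\ref{mixture}) is an identity between the evaporation histories themselves.

{\bf Perturbation dynamics} -- We work in the synchronous gauge comoving with the PBHs~\cite{MB}, where $t$ is their proper age and $M_\tau(t)$ is unperturbed. By the continuity equation, the PBHs of lifetime $\tau$ have density contrast $\delta^{(0)}_\tau+\Delta$. Here $\delta^{(0)}_\tau$ is their initial isocurvature perturbation, while $\Delta=-h/2$, with $h$ the trace of the metric perturbation, is common to all masses.

We define $\Sigma=\int\dd n\,M_\tau\delta^{(0)}_\tau$, $D=a^4\delta\rho_\mathrm r$ and $V=\frac43R\,\nabla\!\cdot\!\bm v$, where $\bm v$ is the radiation velocity. With $\omega=k/\sqrt3$, energy and momentum conservation give
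\begin{align}
D'&=-V+J[\Delta]-a\Sigma',\qquad V'=\omega^2D,\nonumber\\
J[\Delta]&\equiv R'\Delta+\tfrac43R\Delta' .
\end{align}
We add the Einstein equation $h''+\mathcal Hh'=-a^2(\delta\rho+3\delta p)$ and set $Z=D+iV/\omega$. The real transfer functions then obey
\begin{align}
(a\Delta')'&=\tfrac12(m\Delta+\Sigma)+\Rea Z/a,\label{slow}\\
Z'&=i\omega Z+J[\Delta]-a\Sigma'.\label{fast}
\end{align}
This system is exact at linear order for any mass function. At late times $|Z|/R_\infty$ is the amplitude of the density contrast of the sound wave.

All our results rely on the fact that the gravity of the sound wave is negligible at large $\omega$. To make this precise, consider
\begin{equation}\label{aux}
(a\Delta')'=\frac{m\Delta}2+\frac{\Rea Z}a,\quad Z'=i\omega Z+J[\Delta]+F,
\end{equation}
with a given source $F$ and with $\Delta=\Delta'=0$ at a fixed time $\eta_1>0$. Let
\begin{equation}
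G(\eta)=e^{-i\omega\eta_1}Z(\eta_1)+\int_{\eta_1}^\eta\dd s\,F e^{-i\omega s}.
\end{equation}
We claim that for large $\omega$
\begin{equation}\label{lemma}
\sup_{\eta\ge\eta_1}\left|e^{-i\omega\eta}Z-G\right|\le\frac C\omega\left(\sup|G|+\int|\Ima F|\right),
\end{equation}
where $C$ denotes constants independent of $\omega$ and $F$.

Indeed, on any interval $[\eta_1,\eta_2]$ put $z=\sup|Z|+\int|\Ima F|$. Since $\omega\Rea Z=\Ima Z'-\Ima F$, an integration by parts gives $|\int\Rea Z/a|\le2z/[\omega a(\eta_1)]$. With $u=a\Delta'$ and $L=\int_{\eta_1}^\eta\dd s/a$, which grows only logarithmically, one has $|\Delta|\le L\sup|u|$. Gronwall's inequality then yields
\begin{equation}
|u|\le\frac{2z}{\omega a(\eta_1)}\exp\left(\frac12\int_{\eta_1}^\infty mL\right)\le\frac{Cz}\omega .
\end{equation}
Therefore $\int|R'\Delta|\le Cz/\omega$. For the other term of $J$, the derivative
\begin{equation}
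\left(\frac{Ru}a\right)'=\left(\frac Ra\right)'u+\frac{Rm\Delta}{2a}+\frac{R\,\Rea Z}{a^2}
\end{equation}
has absolute integral at most $Cz$, so that $|\int e^{-i\omega s}Ru/a|\le Cz/\omega$ by parts. Altogether $|e^{-i\omega\eta}Z-G|\le Cz/\omega$, with $C$ independent of $\eta_2$. For $\omega>2C$ this gives $z\le2(\sup|G|+\int|\Ima F|)$, and \Eq{lemma} follows.

We also need the sound emitted by one PBH. Let $\eta_\tau$ and $a_\tau$ refer to its death. Close to that time, $-aM_\tau'\simeq\frac13\kappa^{1/3}a_\tau^{4/3}(\eta_\tau-\eta)^{-2/3}$. An endpoint singularity $y^{\mu-1}$ contributes $\Gamma(\mu)e^{i\pi\mu/2}\omega^{-\mu}$ to a Fourier integral $\int_0\dd y\,e^{i\omega y}$~\cite{Erdelyi}. Hence, for continuously differentiable $g$ and $\eta\ne\eta_\tau$,
\begin{align}
&-\int_{\eta_1}^\eta\dd s\,g\,aM_\tau'e^{-i\omega s}\nonumber\\
&\quad=\frac{e^{i\pi/6}}{\omega^{1/3}}\left[g(\eta_\tau)B_\tau e^{-i\omega\eta_\tau}\theta(\eta-\eta_\tau)+o(1)\right],\label{burst}
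\end{align}
where the bracket is bounded uniformly in $\eta$ and $\omega$, and
\begin{equation}
B_\tau=\Gamma(\tfrac43)\,\kappa^{1/3}a_\tau^{4/3}.
\end{equation}

{\bf Scalar induced gravitational waves} -- For the spatial metric $a^2(\delta_{ij}+h_{ij})$, subhorizon tensor modes sourced by sound obey
\begin{equation}
(ah_{ij})''+k^2ah_{ij}=T_{ij}\equiv\frac{8R}{3a}(v_iv_j)^\mathrm{TT}.
\end{equation}
The GW energy density is the average of $h'_{ij}h'_{ij}/4a^2$. The spectral abundance after reheating is then $\OGW=k^3P_T/(16\pi^2R_\infty)$, where $P_T$ is the power spectrum of $\int\dd\eta\,T_{ij}e^{-ik\eta}$, summed over $i,j$. It is quartic in the sound amplitude. Its value today is smaller by a factor of order $\Omega_\mathrm r^{(0)}\sim10^{-4}$.

For Poisson initial conditions, the positions $\bm x_j$ and the lifetimes $\tau_j$ of different PBHs are independent. By linearity, $\bm v$ is a sum of spherical waves,
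\begin{equation}
\bm v_{\bm q}=-i\hat{\bm q}\sum_je^{-i\bm q\cdot\bm x_j}v_{\tau_j}(q,\eta),\quad v_\tau=\frac{\sqrt3}{4R}\Ima Z_\tau,
\end{equation}
where $Z_\tau$ solves Eqs.~(\ref{slow}) and (\ref{fast}) with $\Sigma=M_\tau$. Sums of this kind underlie the sound shell model of phase transitions~\cite{Hindmarsh}, which has also been applied to PBH formation~\cite{Zeng}.

In $P_T$ there are four PBH labels. The stress of a single spherical wave has no transverse-traceless part. A label that occurs only once forces its wavevector to vanish, which again gives no such part. Only the two pairings between distinct PBHs remain, so no Gaussian approximation is needed. Each carries the projection factor $q_\perp^4/(2q_1^2q_2^2)$, where $\bm q_1+\bm q_2=\bm k$ and $q_\perp$ is the component of $\bm q_1$ normal to $\bm k$. One obtains
\begin{align}
\OGW={}&\frac{k^3}{16\pi^2R_\infty}\int\frac{\dd^3q_1}{(2\pi)^3}\frac{q_\perp^4}{q_1^2q_2^2}\iint\dd n(\tau_1)\dd n(\tau_2)\nonumber\\
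&\times\left|\int\dd\eta\,\frac{8R}{3a}v_{\tau_1}(q_1)v_{\tau_2}(q_2)e^{-ik\eta}\right|^2.\label{pairs}
\end{align}

{\bf The relevant gravitational-wave sources} -- The $\mathrm{kHz}$ peak of~\cite{source} is emitted at PBH formation. Evaporation affects it only through the redshift and the dilution factor $R_0/R_\infty$, so we concentrate on the other two.

\textit{The nHz peak.} For adiabatic perturbations $\Sigma=0$, and the PBHs enter Eqs.~(\ref{slow}) and (\ref{fast}) only through $m(t)$. The equivalence (\ref{mixture}) therefore extends to these perturbations at all $k$.

A mode that enters the horizon in the eMD era grows as $\Delta=\Delta_\mathrm r(\eta/\er)^2$, with $\Delta_\mathrm r=(k\er)^2\mathcal R/10$. We define
\begin{equation}
\mathcal Z=\lim_{\eta\to\infty}e^{-i\omega\eta}Z,\qquad\mathcal S=\left|\frac{\mathcal Z}{R_\infty\Delta_\mathrm r}\right|,
\end{equation}
so that $\mathcal S=1$ for instantaneous reheating and the resonant GW signal scales as $\mathcal S^4$. In the error terms below we normalise $\Delta_\mathrm r$ to one.

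Let $\Delta_0$ solve the $k$-independent equation $(a\Delta_0')'=m\Delta_0/2$ with the same data as $\Delta$ at $\eta_1$, and let $J_0=J[\Delta_0]$. Suppose that $R'$ has $N\ge0$ integrable derivatives on $[\eta_1,\infty)$. Starting from $z_0=0$, define
\begin{equation}\label{rec}
z_{j+1}=i(J[\Delta_j]-z_j'),\quad(a\Delta_j')'=\frac{m\Delta_j}2+\frac{\Rea z_j}a,
\end{equation}
where $\Delta_j$ has vanishing data at $\eta_1$ for $j\ge1$. The sum $Z_N=\sum_{j\le N}\omega^{-j}z_j$ is the non-oscillating response of the radiation, and it vanishes at late times.

The differences $\Delta-\sum_{j\le N}\omega^{-j}\Delta_j$ and $Z-Z_N$ obey \Eq{aux} with $F=-i\omega^{-N}z_{N+1}$. The initial value of $Z-Z_N$ is the sound already present at $\eta_1$, which by \Eq{lemma} is simply carried along. By induction in \Eq{rec}, $F$ equals $(i\omega)^{-N}\partial_\eta^NJ_0$ plus $\omega^{-N}$ times functions with an integrable derivative. Moreover, $F$ is real for even $N$ and integrable for odd $N$. Equation~(\ref{lemma}) thus gives, for the sound generated after $\eta_1$,
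\begin{equation}\label{fourier}
\mathcal Z=\frac1{(i\omega)^N}\int_{\eta_1}^\infty\dd\eta\,e^{-i\omega\eta}\,\partial_\eta^NJ_0+O(\omega^{-N-1}).
\end{equation}
The sound amplitude is a Fourier transform of the evaporation history, and its decay with $k$ is set by the singularities of that history.

For equal masses, Eqs.~(\ref{fourier}) and (\ref{burst}) give $|\mathcal Z|=nB_\tau|\Delta_0(\eta_\tau)|\omega^{-1/3}$, which is the scaling of~\cite{IKMTY}. Next, let the mass function be smooth except for an upper edge, where $\dd n/\dd\eta_\tau$ is $(\eta_e-\eta_\tau)^p$ times a smooth function with value $b$ at $\eta_e$. We take $p>-1$, with $p+1/3$ not an integer. Euler's beta integral gives
\begin{equation}
R'\simeq bB_e\frac{\Gamma(p+1)}{\Gamma(p+4/3)}(\eta_e-\eta)^{p+1/3}.
\end{equation}
Choosing $N=\lfloor p+4/3\rfloor$ in \Eq{fourier}, we find
\begin{equation}\label{edge}
\mathcal S\simeq\Gamma(p+1)\,\frac{bB_e}{R_\infty}\frac{\Delta_0(\eta_e)}{\Delta_\mathrm r}\,\omega^{-4/3-p}.
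\end{equation}
The law of~\cite{GLS,He} is the case $p=0$, and its coefficient is proportional to the height $b$ of the jump. If a smooth distribution is truncated at an effective maximum mass, this coefficient tends to zero as the truncation is removed.

For a smooth mass function, $N$ is arbitrary, and the sound generated after $\eta_1$ falls faster than any power of $k$. The leading term then comes from horizon entry. To compute it, we set $R_0=0$ and assume that $-\dot m=\Lambda_0m_0[1+O(t^\epsilon)]$ at early times, with $0<\epsilon\le1$ and a remainder that can be differentiated. Equation~(\ref{weibull}) satisfies this with $\epsilon=\alpha-2/3$. We put $x=\omega\er$ and now take $\eta_1=\er x^{\zeta-1}$, with $\zeta>0$ small.

For $\eta<\eta_1$ one has $R=\frac25(\Lambda_0/H_\mathrm r)R_\infty(\eta/\er)^5$. Since $|Z|\le\int|J|=O(R\Delta)$, the last term of \Eq{slow} has relative size $R/am=O(\eta^3)$. Up to relative errors $O(\eta^{3\epsilon})$, therefore,
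\begin{equation}
J=\frac{23R\Delta}{3\eta}=c\,\eta^6,\qquad c=\frac{46}{15}\frac{\Lambda_0}{H_\mathrm r}\frac{R_\infty\Delta_\mathrm r}{\er^7}.
\end{equation}
Integrating \Eq{fast} from $Z(0)=0$ gives, for $N\ge7$,
\begin{equation}
(Z-Z_N)(\eta_1)=6!\,c\,(i\omega)^{-7}e^{i\omega\eta_1}.
\end{equation}
The relative error is $O(x^{7\zeta-3\epsilon(1-\zeta)})$, which vanishes as $x\to\infty$ if $\zeta$ is small enough.

For $\eta>\eta_1$ we use the variables $(\Delta,\Delta'/\mathcal H,Z/E)$. All coefficients other than $i\omega$ are then $O(1/\eta)$, and each derivative adds one power of $1/\eta$. The standard sequence of near-identity transformations~\cite{Wasow} separates $Z-Z_N$ from the slow variables up to couplings $O[\eta^{-1}(\omega\eta)^{-N}]$. Solutions grow at most as a fixed power of $\eta/\eta_1$. The residual mixing is thus $x^{-N\zeta}$ times a fixed power of $x$, and is negligible for large $N$. The decoupled amplitude changes at the relative rate $O(1/\omega\eta^2)$, so it is conserved up to $O(x^{-\zeta})$. At the end,
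\begin{equation}\label{seven}
\mathcal S\simeq2208\,\frac{\Lambda_0}{H_\mathrm r}\left(\frac{\sqrt3\,\kr}{2k}\right)^7 .
\end{equation}
For $R_0\ne0$ one must add the ordinary acoustic oscillation of the primordial radiation. It has $|\mathcal Z|\sim R_0|\mathcal R|$, i.e. $\mathcal S\sim(R_0/R_\infty)x^{-2}$.

Let us apply this to the no-scale benchmark. With $\kappa\simeq2$ and $H_\mathrm r\sim1/\tau$, one has $R_0/R_\infty\sim10^{-8}$. The $\mathrm{nHz}$ peak of~\cite{source} sits at $k\simeq235\,\kr$, or $x\simeq270$. There, \Eq{seven} gives a few times $10^{-14}$ and the primordial term is of order $10^{-13}$--$10^{-12}$, whereas an instantaneous transition has $\mathcal S=1$.\footnote{The peak-theory mass function of~\cite{source} is smooth except for an edge with $p=-1/2$, where the linear density contrast reaches $4/3$, i.e. $1.97$ times its threshold. The weight of this edge is of order $e^{-(1.97^2-1)\nu_\mathrm c^2/2}\sim10^{-26}$, so \Eq{edge} is negligible.} These numbers are evaluations of asymptotic formulas, but the margin is many orders of magnitude. The resonance cannot account for the NANOGrav signal in this model.

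\textit{The Hz peak.} We now set $\Sigma=M_\tau$ and choose a fixed $\eta_1$ before the first PBH dies.\footnote{If the lifetimes extend to zero, we cut them off at a small value and remove the cut-off in \Eq{main}.} At that time the usual isocurvature solution~\cite{DPR} has $\Delta,\Delta'=O(1)$ and $Z=O(1/\omega)$. Let $\Delta_0$ solve $(a\Delta_0')'=(m\Delta_0+M_\tau)/2$ with the same data. Then $\Delta-\Delta_0$ and $Z_\tau$ obey \Eq{aux} with the real source
\begin{equation}
F=-aM_\tau'-\Delta_0\int\dd n(\tilde\tau)\,aM_{\tilde\tau}'+\tfrac43R\Delta_0'.
\end{equation}
The last term has bounded variation and contributes $O(1/\omega)$. Equations~(\ref{lemma}) and (\ref{burst}) give
\begin{align}
Z_\tau={}&\frac{e^{i\omega\eta+i\pi/6}}{\omega^{1/3}}\Big[B_\tau e^{-i\omega\eta_\tau}\theta(\eta-\eta_\tau)\nonumber\\
&+\int_{\tilde\tau<t}\dd n(\tilde\tau)B_{\tilde\tau}\Delta_0(\eta_{\tilde\tau})e^{-i\omega\eta_{\tilde\tau}}+o(1)\Big].\label{response}
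\end{align}
The first term is the burst of the PBH itself. The second comes from the other PBHs that it has attracted.

The meaning of the two terms is clearest for a narrow mass function. There $\Delta_0=(\mathcal D-1)/n$, where $\mathcal D$ is the growth factor of the PBH density contrast up to evaporation. With $\chi=\langle e^{-i\omega\eta_\tau}\rangle$, the final sound power is, to leading order in the width,
\begin{equation}\label{narrow}
\int\dd n\,|Z_\tau|^2=\frac{nB^2}{\omega^{2/3}}\left[\mathcal D^2|\chi|^2+\left(1-|\chi|^2\right)\right].
\end{equation}
A log-normal of width $\sigma$ has $|\chi|=\exp[-\frac32(\sigma k\tau/a_\tau)^2]$, which explains the Gaussian form of the fit in~\cite{IKMTY}. A single fluid gives only the term $\mathcal D^2|\chi|^2$, because it averages over masses before squaring. The Poisson fluctuations of different mass bins are independent, so one has to square first.

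Consider now any continuous mass function, meaning one with an integrable density $\dd n/\dd\tau$, with or without edges. By the Riemann-Lebesgue lemma, the second term of \Eq{response} vanishes at large $\omega$, while the first does not. Thus
\begin{equation}\label{shell}
v_\tau\simeq\frac{\sqrt3B_\tau}{4R\,\omega^{1/3}}\sin\left[\omega(\eta-\eta_\tau)+\frac\pi6\right]\theta(\eta-\eta_\tau).
\end{equation}
The PBH velocity and the gradient of the potential are $O(1/\omega)$, so their stresses are subleading in this limit.

We insert \Eq{shell} in \Eq{pairs} and set $q_1+q_2=\sqrt3(k+\varpi)$ and $q_1-q_2=ks$, with $|s|\le1$. In the resonant shell $|\varpi|\ll k$ one has
\begin{gather}
q_1q_2=\tfrac34k^2(1-s^2/3),\qquad q_\perp^2=\tfrac12k^2(1-s^2),\nonumber\\
\dd^3q_1=\sqrt3\pi\,q_1q_2\,\dd\varpi\,\dd s .
\end{gather}
The slowly oscillating part of the time integral is, up to a phase,
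\begin{equation}
\frac{B_{\tau_1}B_{\tau_2}}8\left(\frac3{q_1q_2}\right)^{1/3}\int_{\max(\eta_{\tau_1},\eta_{\tau_2})}^\infty\frac{\dd\eta}{aR}\,e^{i\varpi\eta}.
\end{equation}
By Plancherel's theorem, the squared modulus of the last integral, integrated over $\varpi$, is $2\pi\int\dd\eta/(aR)^2$. The integrals over $\tau_1$ and $\tau_2$ then factorise, and we arrive at our main result,
\begin{equation}\label{main}
\OGW^\mathrm{res}(k)=\mathcal C\,\mathcal I\,k^{11/3},\qquad\mathcal I=\frac1{R_\infty}\int\dd\eta\,\frac{W^2}{a^2R^2},
\end{equation}
where $W(t)=\kappa^{2/3}\int_{\tau<t}\dd n\,a_\tau^{8/3}$ and
\begin{equation}
\mathcal C=\frac{\Gamma(4/3)^4}{2^{32/3}\sqrt3\,\pi^3}\int_{-1}^1\frac{(1-s^2)^2\,\dd s}{(1-s^2/3)^{5/3}}\simeq8.50\times10^{-6}.
\end{equation}
The last integral equals $\frac{16}{15}\,{}_2F_1(\frac53,\frac12;\frac72;\frac13)\simeq1.167$. The region outside the resonant shell can only add to \Eq{main}, since the integrand of \Eq{pairs} is non-negative.

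The slope is that of the monochromatic case~\cite{DLS}, whatever the width of the mass function. What the width removes is the gravitational amplification $\mathcal D^4$. For the sharply truncated distribution of~\cite{GLS}, the ratio of the second to the first term in \Eq{response} is of order $\mathcal D\kr/k$. The $k^{-1/3}$ spectrum is therefore an intermediate regime, and \Eq{main} exceeds it by a factor of order $(k/\mathcal D\kr)^4$ for $k\gg\mathcal D\kr$.

Let us show that no choice of mass function can remove this signal. Let $\bar\tau=\langle\tau^{1/3}\rangle^3$ be the lifetime of a PBH of mean mass, so that $m_0=n(\kappa\bar\tau)^{1/3}$. We assume only that PBH domination is established by $t_0=\bar\tau/8$, in the sense that $R_0\le0.01\,m_0a(t_0)$.

Since the pressure is non-negative, $Ht\le2/3$, and so $a_\tau\ge a(t)(\tau/t)^{2/3}$ for $\tau<t$. It follows that
\begin{equation}
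W\ge\kappa^{2/3}na^{8/3}\psi,\quad\psi(t)=\left\langle(\tau/t)^{16/9}\theta(t-\tau)\right\rangle .
\end{equation}
For $t\ge t_0$, Eqs.~(\ref{Ebound}) and (\ref{kr}) give
\begin{equation}
\frac{a^{7/3}}{R_\infty R^2}\ge\frac{(a/E)^{5/3}}{(\sqrt3H)^{1/3}R_\infty E^{1/6}}\ge3.37\,\frac{\kr^{7/3}t^{1/3}}{m_0^4},
\end{equation}
where we used $3^{4/3}2^{-1/3}(1.01)^{-5/3}>3.37$. Hence
\begin{equation}\label{Ibound}
\mathcal I\ge3.37\,\frac{\kr^{7/3}}{n^2\bar\tau^{4/3}}\int_{t_0}^\infty\dd t\,t^{1/3}\psi^2 .
\end{equation}
Keeping only the PBHs with $\tau>t_0$, one has
\begin{equation}
\int_{t_0}^\infty\frac{\psi\,\dd t}{t^{2/3}}\ge\frac9{13}\left\langle\tau^{1/3}\theta(\tau-t_0)\right\rangle\ge\frac9{26}\bar\tau^{1/3}.
\end{equation}
Since $\int_{t_0}^\infty t^{-5/3}\dd t=6\bar\tau^{-2/3}$, the Cauchy-Schwarz inequality bounds the integral in \Eq{Ibound} from below by $27\bar\tau^{4/3}/1352$. In terms of the inverse mean PBH separation $\kuv=(4\pi n/3)^{1/3}$, we conclude that
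\begin{equation}\label{floor}
\OGW^\mathrm{res}(k)\ge10^{-5}\left(\frac{\kr}{\kuv}\right)^{7/3}\left(\frac k{\kuv}\right)^{11/3}.
\end{equation}
The constant is the same for all continuous mass functions, although the wavenumber at which the asymptotic regime begins is not.

When the lifetimes are of order $1/H_\mathrm r$, as in \Eq{weibull}, $\mathcal I$ is a few times $\kr^{7/3}/n^2$ and the actual prefactor is roughly $10^{-3}$. The no-scale benchmark has $\kuv/\kr=(4\pi/\langle M\rangle H_\mathrm r)^{1/3}\sim7\times10^9$. Extending \Eq{main} up to $\kuv$, as is customary, gives an abundance today of order $10^{-30}$, compared with the $10^{-14}$ of~\cite{source}.

We should stress that this last estimate is an extrapolation, because the PBHs cluster non-linearly on such scales. There is a reason to expect the incoherent term to survive. If the PBHs follow any prescribed non-relativistic paths and their lifetimes are drawn independently, the variances of their bursts simply add, however clustered the paths are. This is not a proof in the non-linear regime, since it ignores the effect of the lifetimes on the orbits, as well as mergers~\cite{Holst}. Viscosity~\cite{DC} and wave steepening will also terminate the rising spectrum, possibly below $\kuv$.

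{\bf Conclusions} -- In this Letter, we solved the linear perturbation equations of an evaporating PBH gas at short wavelengths, keeping the fluctuations of each mass separate. We found that i) the Poisson fluctuations induce the spectrum (\ref{main}), which rises as $k^{11/3}$ for every continuous mass function and obeys the bound (\ref{floor}), ii) adiabatic perturbations are suppressed as $k^{-4/3-p}$ by a mass function with an edge of order $p$ and as $k^{-7}$ by a smooth one, and iii) the standard critical-collapse population is equivalent to a mixture of particles with constant decay rates, because $\gamma>1/3$.

The $k^{-4/3}$ suppression is therefore not universal, and for Poisson fluctuations it does not provide an upper limit at large $k$. The floor that replaces it is nevertheless very small, so the conclusion of~\cite{GLS} that the resonant signal of critically collapsed PBHs is out of experimental reach still stands. For the no-scale model of~\cite{source}, the $\mathrm{kHz}$ formation peak is the only one of the three that is insensitive to the width of the mass function. The non-resonant GWs emitted by the PBH gas and its halos during the eMD era are a separate contribution, which we have not computed.

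\end{document}
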